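# Expected Utility One Dimension at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous and monotone preferences over multidimensional lotteries that satisfy independence in each dimension when the joint distribution of the other dimensions is held fixed. We assume nothing about how dimensions interact. This single condition forces a *sequential* representation. The dimensions split into ordered brackets, each bracket is evaluated by a sum of expected utilities under products of its marginals, and earlier brackets affect later ones only through their values. The representation always holds locally on an open dense set. It holds globally, and characterizes the axiom, when there are two dimensions, when the preference is anonymous, or when utility is real analytic. An example shows that some such condition is needed. As an application, we determine all anonymous social preferences that obey expected utility for each individual's risk.

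## 1 Introduction

Many theories of multidimensional risk keep expected utility within each dimension and abandon it across dimensions. A narrow bracketer computes a certainty equivalent for each source of income. An ex ante egalitarian computes an expected utility for each person. Someone who neglects correlation takes expectations as if the dimensions were independent. Each of these models comes with its own axioms on how dimensions interact. This paper asks which models are possible when no such axiom is imposed.

For a concrete case, let $x_1$ and $x_2$ be the incomes of two individuals. Suppose a planner obeys the independence axiom among policies that give individual 2 the same income distribution, and likewise for individual 1. We call this *dimensionwise independence*. She might maximize $\mathbb E\,u(x_1,x_2)$, or she might maximize $V(\mathbb E\,u_1(x_1),\mathbb E\,u_2(x_2))$. Ke and Zhang (2026) call these first-aggregation-then-expectation (FATE) and first-expectation-then-aggregation (FETA).

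The axiom seems to permit far more. It allows her risk attitude toward each individual to vary with the other's lottery, and it is silent about mixtures that change both marginals. We show that a continuous and monotone preference nevertheless has just two options. Either it is represented by
$$U(p)=\mathbb E^{p}\,u(x_1,x_2)+\mathbb E^{p_1\otimes p_2}\,w(x_1,x_2),\tag{1}$$
or, for one of the two orderings of the individuals, it is represented by
$$U(p)=V(t_1,t_2),\qquad t_1=\mathbb E^p\,u(x_1),\quad t_2=\mathbb E^p\,w(x_2,t_1).\tag{2}$$
In (1), she adds an expected utility that accounts for correlation to one that ignores it. In (2), she reduces one risk to a number and evaluates the other in light of that number.

Our main theorem shows that these two constructions generate the general case. With any number of dimensions, the decision maker forms brackets, evaluates each by a many-dimensional version of (1), and processes the brackets in order as in (2). The brackets, their order, and the multilinearity within them are all consequences of independence. The order is a canonical partial order, and it need not be a tree.

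The structure is also rigid. Suppose that at a single lottery the pairs of dimensions whose correlation matters form a connected graph. Then the preference has the many-dimensional form (1) on the entire domain. Thus $N-1$ strict preferences can determine the functional form over $N$ dimensions. Rigidity yields a dichotomy for social choice: an anonymous planner either uses FETA or uses the many-dimensional form (1).

The results have two limits. First, with three or more dimensions the brackets and their order may vary across regions of the domain. Without a condition that excludes this, our theorem is local, and we show that the global statement is false. Second, recursion through conditional distributions, as in Kreps and Porteus (1978), generally violates our axiom on correlated lotteries.

### 1.1 Related Literature

Our starting point is Ke and Zhang (2026). Their structured multidimensional expected utility (SMEU) representation organizes joint, separate, and conditional evaluation in a tree. They impose independence in one dimension when the others are certain, and obtain the tree from three further axioms on revealed relations between dimensions. We use a stronger form of their one-dimensional axiom and none of the other three. Our class contains every SMEU preference that is continuous in the weak topology, but not their discontinuous recursive cases. It also contains preferences that no SMEU representation allows.

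The closest result is Theorem 1 of Zhang (2021), for two dimensions. It assumes correlation neglect, independence in each marginal given the other, and a second independence condition that applies where risk attitudes depend on the other marginal. It concludes that utility is bilinear or brackets one source. The idea of this dichotomy is due to that paper. We show that it survives without the second condition, find its form when correlation matters, and treat any number of dimensions.

Fishburn (1976) and Fishburn and Roberts (1978) axiomatize multilinear utility for independent lotteries with conditions that compare mixtures across different backgrounds. Karni and Safra (2000) and Grant, Kajii, Polak, and Safra (2010) study product lotteries in the impartial observer setting. Our results describe what remains when independence is imposed only one background at a time. Dillenberger and Lu (2026) impose independence within subjective sets of prizes, together with axioms across those sets.

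The principle that overlapping restrictions create cardinal structure goes back to Gorman (1968). Chew, Epstein, and Segal (1991) use projective geometry to derive quadratic utility from mixture symmetry, and Epstein and Segal (1992) apply this to fairness. Our Lemma 4 is a known local form of the fundamental theorem of projective geometry (Prenowitz 1935; Shiffman 1995), and we include a short proof.

Section 2 defines the representation and Section 3 illustrates it. Section 4 states the main theorem, Section 5 treats special cases, and Section 6 concludes. Proofs are in the Appendix.

## 2 Setup and Representation

Let $I=\{1,\dots,N\}$ with $N\ge2$. Each $X_i\subset\mathbb R$ is finite, with least element $\underline x_i$ and greatest element $\overline x_i>\underline x_i$. Section 5 covers intervals. Write $X_A=\prod_{i\in A}X_i$ and $X=X_I$. The preference $\succsim$ is defined on the set $\Delta=\Delta(X)$ of lotteries, and $\Delta^\circ$ is the set of lotteries with full support.

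**Marginals.** Let $p_A$ be the marginal of $p$ on $X_A$, and let $p_{-A}=p_{I\setminus A}$. Let $L_i$ be the space of signed measures on $X$ whose marginal on $X_{I\setminus\{i\}}$ is zero. Adding $h\in L_i$ to a lottery can change the distribution of dimension $i$ and its correlation with the rest, but nothing else.

For $q\in\Delta(X_B)$ and a partition $\pi$ of $B$, let $q^\pi=\bigotimes_{C\in\pi}q_C$.

**Definition 1.** A *partition expected utility* (PEU) on $\Delta(X_B)$ is a function
$$M(q)=\sum_{\pi}\mathbb E^{q^\pi}u_\pi ,$$
where $\pi$ ranges over the partitions of $B$ and $u_\pi:X_B\to\mathbb R$.

For one dimension, PEU is expected utility. For two dimensions it is (1). Covariances and higher joint cumulants of functions of distinct dimensions are PEU functions. On independent lotteries, every PEU is an ordinary expected utility.

**Definition 2.** A *sequential utility function* consists of an ordered partition $(B_1,\dots,B_m)$ of $I$ into *brackets*, a PEU $M_k(\,\cdot\,;t)$ on $\Delta(X_{B_k})$ for each $k$ and each $t\in\mathbb R^{k-1}$, and a function $V:\mathbb R^m\to\mathbb R$. Its value at $p$ is
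$$V(t_1,\dots,t_m),\qquad t_k=M_k(p_{B_k};t_1,\dots,t_{k-1}).$$

FATE, FETA, and the generalized bracketing representation of Ke and Zhang are special cases. In general the decision maker ignores correlation across brackets, and the values of earlier brackets may affect her attitudes toward risk and correlation in later ones.

## 3 Ex Ante and Ex Post Inequality

Consider two individuals with incomes in $\{0,1\}$, and let
$$p=\tfrac12\delta_{(0,0)}+\tfrac12\delta_{(1,1)},\qquad q=\tfrac12\delta_{(1,0)}+\tfrac12\delta_{(0,1)},\qquad r=\delta_{(1,0)}.$$
Concern for equal outcomes suggests $p\succ q$. Concern for equal chances suggests $q\succ r$ (Diamond 1967). The difficulty of having both is well known (Fudenberg and Levine 2012; Saito 2013). Symmetric FATE gives $q\sim r$, and FETA gives $p\sim q$.

SMEU does not resolve this conflict for an anonymous planner. Anonymity makes the revealed conditioning relation of Ke and Zhang either universal or the identity, so their Theorem 3 leaves only FATE and FETA. They also observe that averaging the two can violate independence within a dimension.

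The PEU function
$$\mathbb E\,x_1+\mathbb E\,x_2+\mathbb E\,[x_1x_2]+\mathbb E\,x_1\cdot\mathbb E\,x_2$$
is anonymous, monotone, and linear in each individual's risk. It assigns the values $7/4$, $5/4$, and $1$ to $p$, $q$, and $r$. Theorem 4 shows that, for any population size, PEU is the only way for an anonymous planner to combine the two concerns under our axioms.

## 4 Axiomatic Characterization

The first three axioms are standard.

**Axiom 1** (Weak Order). The preference is complete and transitive.

**Axiom 2** (Continuity). Weak upper and lower contour sets are closed.

**Axiom 3** (Monotonicity). Moving positive probability from $y$ to $x$, where $x\ge y$ and $x\ne y$, yields a strictly better lottery.

**Axiom 4** (Dimensionwise Independence). If $p_{-i}=q_{-i}=r_{-i}$ and $\alpha\in(0,1)$, then
$$p\succsim q\iff \alpha p+(1-\alpha)r\succsim\alpha q+(1-\alpha)r .$$

The following relation identifies the brackets. We place no restriction on its shape.

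**Definition 3.** Let $O\subseteq\Delta^\circ$ and $i\neq j$. Dimension $j$ *influences* $i$ on $O$ if at least one of the following holds.

1. There are $p,q\in O$ with $p-q\in L_i\cap L_j$ and $p\not\sim q$.
2. There are $h\in L_i$ and $d\in L_j$ with $p,\,p+h,\,p+d,\,p+d+h\in O$ such that $p+h\succsim p$ and $p+d\succ p+d+h$.

In the first case the correlation between $i$ and $j$ matters. In the second, a change in $j$ reverses a ranking in $i$.

An open convex set $O$ is *stable* if the influence relation on every open ball in $O$ equals that on $O$. Every nonempty open set contains a stable ball, namely one with the fewest influences. The preference is *regular* if $\Delta^\circ$ is stable, that is, if no influence switches off on an open set.

**Theorem 1.** *Suppose $\succsim$ satisfies Axioms 1–3.*

*(i) If Axiom 4 holds, then every lottery in an open dense subset of $\Delta$ has a neighborhood on which a sequential utility function represents $\succsim$.*

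*(ii) Suppose $\succsim$ is regular, or has a utility function that is real analytic on $\Delta^\circ$. Then Axiom 4 holds if and only if a sequential utility function represents $\succsim$ on $\Delta$.*

Part (i) assumes no smoothness. The "if" direction of part (ii) needs neither regularity nor analyticity.

**Uniqueness.** Join two dimensions when each influences the other on $\Delta^\circ$, and call the connected components *classes*. One class influences another if some member of the first influences some member of the second.

**Proposition 1.** *Suppose $\succsim$ is regular and satisfies Axioms 1–4. Influence between distinct classes is a strict partial order. The classes, listed in any order that extends it, are the brackets of a sequential representation. In every sequential representation, each bracket is a union of classes and no bracket influences an earlier one.*

**Example 1** (Every partial order occurs). Let $\lhd$ be a strict partial order on $I$ and let $X_i=\{0,1,2\}$. Put
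$$t_i=\mathbb E\,x_i+\Big(\sum_{j\lhd i}t_j\Big)\mathbb E\,x_i^2,\qquad U=\sum_i t_i .$$
This utility is polynomial, monotone, and sequential. Dimension $j$ influences $i$ exactly when $j\lhd i$. So independence implies acyclicity, but it does not imply a tree.

**Example 2** (Part (i) cannot be made global). Let $N=3$, $X_i=\{0,1,2\}$, and $s_i=\mathbb E\,x_i$. Take nonzero smooth functions $\phi,\psi\ge0$ with disjoint compact supports in $(0,2)$. With indices modulo 3, let
$$U=s_1+s_2+s_3+\varepsilon\sum_i\phi(s_{i+1})\,\psi(s_{i+2})\,\mathbb E\,x_i^2 .$$
For small $\varepsilon>0$, Axioms 1–3 hold. To check Axiom 4, fix $p_{-1}$. If $\phi(s_2)\psi(s_3)\neq0$, the other two terms of the sum vanish and $U$ is affine in $p_1$. Otherwise $U$ is an increasing function of $s_1$. The other dimensions are symmetric.

Every dimension influences every other on $\Delta^\circ$, so a sequential representation would have a single bracket (Lemma 2). The resulting PEU would be an affine transformation of $s_1+s_2+s_3$ on an open set (Lemma 1), and hence everywhere. Then there would be no influence at all, a contradiction.

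## 5 Special Cases

The next three theorems are global and require neither regularity nor smoothness.

**Theorem 2** (Two dimensions). *Let $N=2$ and suppose Axioms 1–3 hold. Axiom 4 holds if and only if $\succsim$ is represented by (1), or by (2) for one of the two orderings of the dimensions.*

In particular, a decision maker who ever cares about correlation must maximize expected utility on independent lotteries. Equivalently, any departure from expected utility on independent lotteries forces her to neglect correlation completely.

Say that $i$ and $j$ are *linked at* $p\in\Delta^\circ$ if each influences the other on $\{q\in\Delta^\circ:q_{-\{i,j\}}=p_{-\{i,j\}}\}$. One strict preference of the first kind in Definition 3 is enough to establish a link.

**Theorem 3** (Rigidity). *Suppose Axioms 1–4 hold. If the pairs linked at some $p\in\Delta^\circ$ form a connected graph on $I$, then a PEU represents $\succsim$ on all of $\Delta$.*

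The preference is *anonymous* if the sets $X_i$ coincide and permuting the dimensions of a lottery yields an indifferent lottery.

**Theorem 4** (Anonymity). *Suppose $\succsim$ is anonymous and satisfies Axioms 1–3. Axiom 4 holds if and only if $\succsim$ is represented by a PEU or by*
$$V\big(\mathbb E\,u(x_1),\dots,\mathbb E\,u(x_N)\big)$$
*for some $u$ and $V$.*

A planner who ignores correlation may therefore aggregate individual expected utilities by any symmetric, continuous, increasing function. A planner who cares even slightly about correlation must use a PEU.

**Independent sources.** Suppose the preference is defined only on $\prod_i\Delta(X_i)$, is a continuous and monotone weak order, and satisfies independence in each coordinate given the others. Extend it to $\Delta$ by ranking lotteries through their one-dimensional marginals. The extension satisfies Axioms 1–4. So the global representations above apply, with each PEU replaced by a multilinear expected utility.

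**Intervals.** Now let each $X_i$ be a compact interval and let lotteries have finite support, as in Ke and Zhang. A *grid* is a finite product subset of $X$ that contains $\underline x$ and $\overline x$. For Theorem 4 we use grids with identical factors.

**Proposition 2.** *Impose continuity, and where relevant regularity or analyticity, on each grid. Then Theorems 1(ii), 2, and 4 hold for intervals. Theorem 3 holds if its hypothesis is met on some grid.*

**Relation to SMEU.** Suppose an SMEU preference is continuous in the weak topology. If the support points of $p$ differ in every coordinate, all conditional distributions below the top vertices of its tree are degenerate. The utility of $p$ is then $G(p)=u^o((\mathbb E^p w^A)_A)$, where $A$ ranges over the top vertices and $w^A$ is the utility of sure outcomes in the branch of $A$.

Such lotteries are dense and $G$ is continuous. Each of them is indifferent to the sure outcome on the segment from $\underline x$ to $\overline x$ with the same value of $G$. Taking limits, the same holds for every lottery. Hence $G$, which is sequential, represents the preference.

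## 6 Conclusion

Requiring expected utility one dimension at a time leaves two ways to combine risks: partition expected utility, and sequential bracketing. Separability and an order of evaluation need not be assumed, because they follow. Two questions remain open. One is to describe all the ways in which local sequential representations can be joined for irregular preferences such as Example 2. The other is to find a comparably primitive condition that also admits recursion through conditional distributions.

## Appendix: Proofs

### A.1 Preliminary results

Axioms 1–3 hold throughout, and $U$ is a continuous utility function (Debreu 1954). Let $e_i=\delta_{(\overline x_i,\underline x_{-i})}-\delta_{\underline x}\in L_i$. By Axiom 3, $U$ strictly increases along $e_i$.

Consider the numbers $p_T(y)$, where $\emptyset\neq T\subseteq I$ and $y\in\prod_{i\in T}(X_i\setminus\{\underline x_i\})$. By inclusion–exclusion they are affine coordinates on $\Delta$, and specifying $p_A$ is equivalent to specifying the coordinates with $T\subseteq A$. Call $T$ the *label* of the coordinate. Then $L_i$ is spanned by the coordinate directions whose label contains $i$.

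An *$A$-slice* is a nonempty set $\{p\in\Delta^\circ:p_{-A}=z\}$. It is convex and open in a coset of $L_A=\sum_{i\in A}L_i$. Topological terms, including stability, are relative to the slice under discussion. The $I$-slice is $\Delta^\circ$.

A function is *$A$-affine* if it is affine along $L_i$ for each $i\in A$. On a ball in an $A$-slice, such a function is a polynomial, and no member of $A$ occurs in two labels of one monomial. When $A=I$, each monomial is therefore the expectation of an indicator under some $p^\pi$. Conversely, every PEU is $I$-affine. So the PEU functions are exactly the $I$-affine polynomials, and likewise on each $\Delta(X_B)$.

Say that $A$ is *linear at $p$* if an $A$-affine function represents $\succsim$ near $p$ in its $A$-slice. The slice is *linear* if this holds at all its points.

**Lemma 1.**

*(a) An $A$-affine representation near $p$ is unique up to a positive affine transformation. If $A$ is linear at every point of a connected open subset $O$ of an $A$-slice, then one polynomial represents $\succsim$ near every point of $O$.*

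*(b) If an $A$-slice is linear, this polynomial represents $\succsim$ on its closure.*

*(c) Let $U^n\to U^\infty$ pointwise on a ball in $L_A$, where $U^\infty$ is continuous and strictly increasing along $e_i$ for some $i\in A$. If each $U^n$ is ordinally equivalent to an $A$-affine function, so is $U^\infty$. In particular, the set of $p\in\Delta^\circ$ whose $A$-slice is linear is closed in $\Delta^\circ$.*

*Proof.* (a) Take $i\in A$. Two such representations are affine and increasing on the line $p+\mathbb Re_i$, and every nearby point is indifferent to a point of that line. This gives uniqueness. The polynomial, up to positive affine transformations, is then locally constant on $O$, and hence constant.

(b) Let $M$ be the polynomial and $S=\{p\in\Delta^\circ:p_{-A}=z\}$. For $p\in S$, utility strictly increases along the broken line from $\delta_{\underline x_A}\otimes z$ through $p$ to $\delta_{\overline x_A}\otimes z$. Apart from its endpoints this line lies in $S$. Each indifference class of $S$ meets it in exactly one point, which depends continuously on $p$. So each class is a continuous image of $S$ and is connected. Thus $M$ is constant on each class. Since $M$ increases along the broken lines, $M=\varphi\circ U$ on $S$ with $\varphi$ strictly increasing and continuous. The identity extends to the closure by continuity.

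(c) Normalize the $A$-affine functions to have infimum 0 and supremum 1 on the ball. They lie in a finite-dimensional space, so a subsequence converges uniformly to a nonconstant $A$-affine $M$. If $U^\infty(q)>U^\infty(q')$, then $M(q)\ge M(q')$. Equality is impossible, since it would make $M$ constant on the nonempty open set of points ranked strictly between them. If $U^\infty(q)=U^\infty(q')$, moving either point slightly along $e_i$ gives $M(q)=M(q')$. For the last assertion, use (b) and apply this to $h\mapsto U(p^n+h)$. ∎

**Lemma 2.** *The preference has a sequential representation with brackets $(B_1,\dots,B_m)$ if and only if:*

*(S1) utility depends only on $p_{B_1},\dots,p_{B_m}$; and*

*(S2) given the other bracket marginals, the ranking of $p_{B_k}$ is represented by a PEU and does not depend on the marginals of later brackets.*

*It suffices to check these conditions on lotteries with full support. They imply Axiom 4, and they imply that no dimension influences one in an earlier bracket.*

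*Proof.* Assume (S1) and (S2). Suppose $t_1,\dots,t_{k-1}$ have been defined and utility depends on the first $k-1$ marginals only through them. By (S2), the ranking of $p_{B_k}$ depends only on $(t_1,\dots,t_{k-1})$. Let $M_k$ be a PEU that represents it. Utility then depends on the first $k$ marginals only through $t_1,\dots,t_k$. At $k=m$ we obtain $V$.

Conversely, take a sequential representation. Condition (S1) is immediate. With the other marginals fixed, utility is a function of $t_k$. Utility strictly increases along each broken line from $\delta_{\underline x_{B_k}}$ through $p_{B_k}$ to $\delta_{\overline x_{B_k}}$. So $t_k$ is injective, and hence strictly monotone, along each such line, in a direction fixed by its values at the endpoints. Therefore $t_k$ or $-t_k$ represents the ranking, which gives (S2).

Next suppose the conditions hold with full support. Condition (S1) extends by continuity. The PEU property extends by Lemma 1(b,c), applied to the rankings on $\Delta(X_{B_k})$. If two of these rankings differ, slightly improving one lottery produces a strict reversal, which survives perturbation of the other marginals. So the independence from later marginals extends as well.

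Finally, a move along $L_i$ changes only the marginal of the bracket containing $i$, and a PEU is affine along it. Both remaining assertions follow. ∎

### A.2 Pairs of dimensions

From now on Axiom 4 holds. By the mixture space theorem (Herstein and Milnor 1953), the preference on the $\{i\}$-slice through $p$ is represented by $q\mapsto g_i(p)\cdot q$ for a unique unit vector $g_i(p)\in L_i$. We have $g_i\cdot e_i>0$.

The map $g_i$ is continuous. Indeed, let $p^n\to p$ and $g_i(p^n)\to g$. If $h\in L_i$ and $g\cdot h>0$, then $p+\varepsilon h\succsim p$ for small $\varepsilon>0$. So $g=g_i(p)$.

Let $O$ be an open convex subset of an $A$-slice and let $i,j\in A$. By Definition 3,
$$j\text{ does not influence }i\text{ on }O\iff\text{on }O,\ \ g_i\perp L_i\cap L_j\ \text{ and }g_i\text{ is constant along }L_j.\tag{3}$$
It follows that the set of points where $i$ and $j$ are linked is open.

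Write $\nabla_iM$ for the projection of the gradient of $M$ onto $L_i$. If an $A$-affine $M$ represents $\succsim$ near $p$, then $\nabla_iM(p)$ is a positive multiple of $g_i(p)$ for each $i\in A$.

**Lemma 3.** *Let $F$ and $F'$ be affine maps on a convex set, with $F'=\lambda F$ for a scalar function $\lambda$. If $F$ never vanishes and takes two linearly independent values, then $\lambda$ is constant.*

*Proof.* If $F(b)$ and $F(b')$ are independent, evaluating at the midpoint gives $\lambda(b)=\lambda(b')$. If they are dependent, some third value is independent of each. ∎

**Lemma 4.** *Let $D\subset\mathbb R^2$ be an open disc and $J$ a nonempty open set of directions. Suppose $\Phi:D\to\mathbb R^2$ is continuous and injective, and maps every chord with direction in $J$ into a line. Then near each point $\Phi$ is a projective transformation.*

*Proof.* Fix $x\in D$. Choose a chord $\ell$ with direction in $J$ that misses $x$ and meets, at points $x^1,x^2,x^3$, three distinct lines through $x$ with directions in $J$. Let $\ell'$ be the line containing $\Phi(\ell)$. Then $\Phi(x)\notin\ell'$, since otherwise two crossing chords would be mapped continuously and injectively into one line.

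Choose projective coordinates in the source and the target that send $\ell$ and $\ell'$ to infinity. Arrange that the lines through $x^1,x^2,x^3$, and those through their images, become the level lines of $\xi$, $\eta$, and $\xi+\eta$. Near $x$, the map $\Phi$ preserves these three families. So
$$\Phi(\xi,\eta)=(\varphi_1(\xi),\varphi_2(\eta)),\qquad\varphi_1(\xi)+\varphi_2(\eta)=\varphi_3(\xi+\eta).$$
Continuous solutions of this Pexider equation are affine. ∎

The next lemma is the main step.

**Lemma 5.** *Let $P$ and $Q$ be open convex subsets of Euclidean spaces, and let $W:P\times Q\to\mathbb R$ be continuous. Suppose $W(\cdot,b)$ is ordinally equivalent to $a\mapsto u(b)\cdot a$, and $W(a,\cdot)$ to $b\mapsto v(a)\cdot b$. Here $u$ and $v$ are continuous, and $u\cdot e=v\cdot f=1$ for fixed vectors $e$ and $f$. If neither $u$ nor $v$ is constant, then near every point $W$ is ordinally equivalent to a function that is affine in $a$ and affine in $b$.*

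*Proof.* In Steps 1–3, $P$ and $Q$ are planar, $u=(1,\alpha)$, and $v=(1,\beta)$.

*Step 1: One indifference surface is bilinear.* For a pair $(a,b)$, define the open segments
$$H=\{a':W(a',b)=W(a,b)\},\qquad K=\{b':W(a,b')=W(a,b)\}.$$
The function $\alpha$ is constant on $K$ if and only if $W$ is constant on $H\times K$. By symmetry, this holds if and only if $\beta$ is constant on $H$. Call such a pair *flat*. Since $K$ moves continuously with $(a,b)$, the nonflat pairs form an open set.

Let $(a^0,b^0)$ be nonflat, with utility $c$. For $a$ near $a^0$ and all $b\in Q$, the difference $W(a,b)-c$ has the sign of $b_1+\beta(a)b_2-\tau(a)$, where $\tau$ is continuous. By nonflatness and continuity, there are a disc $D$ around $a^0$ and an open interval $J$ such that, for every $a\in D$, the function $\alpha$ takes all values in $J$ on $\{b:W(a,b)=c\}$.

Put $\Phi=(\beta,\tau)$ on $D$. A chord with normal $(1,\lambda)$, $\lambda\in J$, lies in $\{a:W(a,b)=c\}$ for some $b$. So $\Phi$ maps it into the line $\tau=b_1+\beta b_2$. If $\Phi(a')=\Phi(a)$, then $a'$ lies on every such chord through $a$, so $a'=a$.

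By Lemma 4, near $a^0$ we have $\beta=r_2/r_1$ and $\tau=-r_0/r_1$, where $r_0,r_1,r_2$ are linearly independent affine functions and $r_1>0$. Hence
$$M(a,b)=r_0(a)+r_1(a)b_1+r_2(a)b_2$$
has the sign of $W-c$ near $(a^0,b^0)$. In particular, $\beta$ is analytic and nonconstant on every small neighborhood of $a^0$.

*Step 2: The functions $\alpha$ and $\beta$ are analytic.* Let $P_0$ be the closed set of points $a$ such that $(a,b)$ is flat for every $b$. For $a\in P$, let $C(a)$ consist of the points of $P\setminus\{a\}$ on lines through $a$ with normal $(1,\lambda)$, where $\lambda$ is interior to the interval $\alpha(Q)$. This set is open and nonempty.

If $a\in P_0$, then $\beta$ is constant on $C(a)$, so $C(a)\subseteq P_0$ by Step 1. Any $a'\in C(a)$ satisfies $a\in C(a')$. Thus $P_0$ is open, and $\beta$ is locally constant on it. Since $\beta$ is not constant, $P_0$ is empty. So $\beta$ is analytic on $P$. By symmetry, $\alpha$ is analytic on $Q$.

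*Step 3: One bilinear function works everywhere.* Take $M$ from Step 1. By analyticity, $r_2=\beta r_1$ on $P$. If $r_1$ vanished somewhere in $P$, then $r_1$ and $r_2$ would vanish on a common segment, and $\beta$ would be constant. So $\nabla_bM$ is a positive multiple of $v$ throughout $P$. Comparing signs shows that $\nabla_aM$ is a positive multiple of $u$ near $b^0$, and the same argument extends this to $Q$.

Let $M'$ come from another nonflat pair. By Lemma 3, $\nabla_aM'=\lambda\nabla_aM$ and $\nabla_bM'=\mu\nabla_bM$ for positive constants $\lambda,\mu$. The mixed derivative of $M$ is nonzero, so $\lambda=\mu$, and $M'$ is a positive affine transformation of $M$. Therefore $W$ is locally constant along the level set of $M$ through any nonflat pair.

If $(a,b)$ is flat and $M(a,b)=\kappa$, then $M-\kappa$ vanishes on $H\times K$. Its $3\times3$ coefficient matrix is then singular. The determinant is affine in $\kappa$ and is nonzero at $\kappa=0$. So all flat pairs lie in a single level set of $M$.

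Since $\partial M/\partial a_1>0$, every point has a neighborhood in which the level sets of $M$ are connected. The function $W$ is constant on all but at most one of them, and by continuity on all. Both functions increase in $a_1$. Hence $M$ represents $W$ near every point of $P\times Q$.

*Step 4: Arbitrary dimensions.* Move the given point to the origin. Call $(a,b)$ *generic* if
$$(u(b)-u(0))\cdot a\neq0\qquad\text{and}\qquad(v(a)-v(0))\cdot b\neq0 .$$
Generic pairs are dense in the nonempty open set $\{v(a)\ne v(0)\}\times\{u(b)\ne u(0)\}$. For a generic pair, Steps 1–3 apply to $W$ restricted to $\operatorname{span}(e,a)\times\operatorname{span}(f,b)$. By Step 2, neither $u$ nor $v$ is constant near $0$. The origin was arbitrary, so neither is constant on any open set. Thus generic pairs are dense in $P\times Q$.

Near the origin, define the continuous representation $\tilde M$ by $W(\tilde M(a,b)e,0)=W(a,b)$. For a generic pair, normalize the bilinear function of Step 3 to equal $s$ at $(se,0)$. It coincides with $\tilde M$ on the part of the product of planes that lies in a fixed neighborhood of the origin, independent of the pair. To see this, join a point $(a',b')$ there to $(\tilde M(a',b')e,0)$ by an indifference path. First move $a'$ straight to a multiple of $e$, then move $b'$ straight to a multiple of $f$, and then follow the indifference curve in a fixed rectangle $\{(se,tf)\}$. The bilinear function is constant along this path.

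So $s\mapsto\tilde M(se,b)$ and $t\mapsto\tilde M(a,tf)$ are affine on a fixed interval for all generic $(a,b)$ near the origin, and by continuity for all $(a,b)$ near the origin. Since
$$\tilde M(a,b)=\tilde M\big((u(b)\cdot a)e,\,b\big)=\tilde M\big(a,\,(v(a)\cdot b)f\big),$$
the function $\tilde M$ is affine in each argument near the origin. ∎

**Lemma 6.** *On an $\{i,j\}$-slice, $g_i\perp L_i\cap L_j$ holds everywhere or nowhere. If $i$ and $j$ are linked on the slice, it is linear.*

*Proof.* Both $g_i(p)$ and $g_j(p)$ represent the ranking on $p+(L_i\cap L_j)$. So their normalized projections onto $L_i\cap L_j$ equal one vector $\gamma(p)$, possibly zero. This vector is constant along $L_i$ and along $L_j$, and hence on the slice.

Suppose $\gamma\neq0$. Write nearby points as $p+a+b+c$, where $c\in L_i\cap L_j$, and $a$ and $b$ lie in complements of $L_i\cap L_j$ in $L_i$ and $L_j$. For fixed $b$ the ranking is given by $\gamma\cdot c+\alpha(b)\cdot a$. For fixed $a$ it is given by $\gamma\cdot c+\beta(a)\cdot b$. Define $M$ by $p+a+b+c\sim p+M\gamma$. Eliminating $a$ and $b$ in the two possible orders gives
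$$M=\gamma\cdot c+\alpha(b)\cdot a+\beta(0)\cdot b=\gamma\cdot c+\beta(a)\cdot b+\alpha(0)\cdot a .$$
The first expression is affine along $L_i$, and the second along $L_j$.

Suppose $\gamma=0$. Then utility on the slice depends only on $a=p_{-j}$ and $b=p_{-i}$. These range over a product of relatively open convex sets, since any two such marginals can be coupled conditionally independently given $x_{-\{i,j\}}$. If $i$ and $j$ are linked, (3) shows that neither $g_i$ nor $g_j$ is constant on the slice. Apply Lemma 5, with $e$ and $f$ the images of $e_i$ and $e_j$. ∎

Below, $y\wedge y'\neq0$ means that $y$ and $y'$ are linearly independent.

**Lemma 7.** *Let an $A$-affine polynomial $M$ represent $\succsim$ near every point of an open subset $O$ of an $A$-slice, and let $p\in O$.*

*(a) Suppose $i,j\in A$ are linked at $p$. Then either $\partial_hM\not\equiv0$ for some $h\in L_i\cap L_j$, or $\nabla_iM\wedge\partial_d\nabla_iM\not\equiv0$ for some $d\in L_j$ and the same holds with $i$ and $j$ exchanged. Moreover, $i$ and $j$ are linked on a dense subset of $O$, and they influence each other on every ball in $O$.*

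*(b) Suppose the pairs linked at $p$ connect $A$. If $M'$ is an $A$-affine polynomial and $\nabla_iM'=\lambda_i\nabla_iM$ near $p$ for scalar functions $\lambda_i$, $i\in A$, then $M'=\lambda M+\kappa$ for constants $\lambda,\kappa$.*

*Proof.* (a) By Lemmas 6 and 1, $M$ represents $\succsim$ on the whole $\{i,j\}$-slice through $p$. Since $\nabla_iM$ is affine along $L_j$, (3) gives the stated alternative. A nonzero polynomial is nonzero on a dense set, and (3) gives the rest.

(b) Let $i$ and $j$ be linked at $p$, and hence at every nearby $q$. If $\nabla_i M(q)$ has a nonzero projection onto $L_i\cap L_j$, then $\lambda_i(q)=\lambda_j(q)$. Otherwise, by Lemma 6 and (3), the affine maps $\nabla_iM$ and $\nabla_jM$ both change direction on the $\{i,j\}$-slice through $q$. By Lemma 3, $\lambda_i$ and $\lambda_j$ are constant near $q$ on that slice. Some mixed derivative $\partial_h\partial_dM$ with $h\in L_i$ and $d\in L_j$ is nonzero there, so again $\lambda_i(q)=\lambda_j(q)$.

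Thus all the $\lambda_i$ coincide near $p$. Since $\lambda_i$ is constant along $L_i$, their common value is constant. ∎

### A.3 Many dimensions

**Lemma 8.** *Let $O$ be open in an $A$-slice, $B\subset A$, and $k\in A\setminus B$. Suppose that at every point of $O$ the set $B$ is linear, and so is $\{i,k\}$ for some $i\in B$. Then $B\cup\{k\}$ is linear at every point of $O$.*

*Proof.* Say that a strictly increasing function $\varphi$ *straightens* $i$ at $q$ if $\varphi\circ U$ is affine near $q$ on its $\{i\}$-slice. Two such functions differ by a positive affine map near $U(q)$. So if a set $C$ is linear at $q$ and $\varphi$ straightens one member of $C$ at $q$, then $\varphi\circ U$ is $C$-affine near $q$ in its $C$-slice.

Consider a path in $O$ that lies in one $B$-slice and one indifference class. By the preceding remark, the set of its points at which $\varphi$ straightens every member of $B$ is open and closed in the path.

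Fix $p\in O$, and let $\varphi\circ U$ be an $\{i,k\}$-affine representation near $p$, where $i\in B$. A nearby point of the $(B\cup\{k\})$-slice has the form $q=p+h+d$, with $h\in L_k$ and $d\in L_B$ small. For $\theta\in[0,1]$, define $s(\theta)$ by
$$p+h+\theta d+s(\theta)e_i\sim q .$$
This gives a path near $p$ that lies in one $B$-slice and ends at $q$. It starts in the $\{i,k\}$-slice through $p$, where $\varphi$ straightens $i$. Hence $\varphi$ straightens every member of $B$ at $q$. Some pair $\{i',k\}$ with $i'\in B$ is linear at $q$, so $\varphi$ also straightens $k$ at $q$. As $q$ was arbitrary, $\varphi\circ U$ is $(B\cup\{k\})$-affine near $p$. ∎

**Lemma 9.** *Let $O$ be a stable subset of an $A$-slice. Write $j\to i$ for influence on $O$, and call the components of mutual influence in $A$ classes.*

*(a) If $i\not\to j$, then $g_i(p+h)=g_i(p)$ whenever $p,p+h\in O$, $h\in L_j$, and $g_j(p)\cdot h=0$.*

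*(b) Influence between distinct classes is a strict partial order.*

*(c) Mutually influencing dimensions are linked on a dense open subset of $O$. Each class is linear at every point of $O$.*

*Proof.* (a) For small $a\in L_i$ we have $g_j(p+a)=g_j(p)$, so $p+a+h\sim p+a$. Hence the rankings along $L_i$ at $p$ and $p+h$ coincide.

(b) We first show that
$$k\to j,\quad j\to i,\quad i\not\to j\quad\Longrightarrow\quad k\to i.\tag{4}$$
Suppose instead that $k\not\to i$. Since $i\not\to j$, utility is constant along $L_i\cap L_j$. So $j\to i$ gives $h_0\in L_j$ and a ball $O'\subseteq O$ such that $q+h_0\in O$ and $g_i(q+h_0)\neq g_i(q)$ for all $q\in O'$.

Take $q,q+d\in O'$ with $d\in L_k$. On the open convex set $\{h\in L_j:q+h,\ q+d+h\in O\}$, consider
$$h\mapsto g_i(q+h)=g_i(q+d+h).$$
This map is not constant, because its domain contains $0$ and $h_0$. It is constant along $L_j\cap L_k$. By (a), it is also constant along the hyperplanes of $L_j$ orthogonal to $g_j(q)$ and to $g_j(q+d)$. These three subspaces therefore do not span $L_j$. So $g_j(q)=g_j(q+d)$, and this vector is orthogonal to $L_j\cap L_k$. By (3), $k$ does not influence $j$ on $O'$, contrary to stability. This proves (4).

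If a member $j$ of a class influences some $i$ outside it, then $i\not\to j$. Applying (4) along a chain of mutual influences shows that every member of the class influences $i$.

Now suppose class $C$ influences $C'\neq C$, and $C'$ influences $C''\neq C'$. Then some $j\in C'$ is influenced by every member of $C$, and $j\to i$ for some $i\in C''$. Since $i\not\to j$, we have $C''\ne C$. By (4), $C$ influences $C''$.

(c) Let $i$ and $j$ influence each other, and take a ball in $O$. If $g_i\not\perp L_i\cap L_j$ at one of its points, they are linked there. Otherwise $g_i(p)\ne g_i(p+d)$ for some $d\in L_j$ and all $p$ in a smaller ball. By stability, that ball contains points $p$ and $p+h$, with $h\in L_i$, at which $g_j$ differs. The pair is linked at this $p$.

So the linked points are dense. By Lemmas 6 and 1(c), $\{i,j\}$ is linear at every point of $O$. Singletons are always linear. Apply Lemma 8, adding the members of a class one at a time. ∎

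### A.4 Proofs of Theorem 1 and Proposition 1

*Step 1: Local representation.* Stable balls cover a dense open set. Let $O\subseteq\Delta^\circ$ be stable. By Lemma 9(b), list the classes $B_1,\dots,B_m$ so that none influences an earlier one.

If a label meets two classes, it contains dimensions $i$ and $j$ such that one does not influence the other. Utility is then constant along the corresponding coordinate, which lies in $L_i\cap L_j$. Since $O$ is convex, $U=W(q_1,\dots,q_m)$ on $O$, where $q_k=p_{B_k}$.

Fix any point of $O$ and a coordinate box in $O$ around it. On the box, the marginals range over a product $\prod_kD_k$. By Lemmas 9(c) and 1(a), for each $q_{-k}$ one PEU represents $W(\cdot,q_{-k})$ near every point of $D_k$.

After shrinking the box, this PEU represents $W(\cdot,q_{-k})$ on all of $D_k$. Indeed, take $i\in B_k$. If the new box is small enough, then for any $q_{-k}$ and any $q_k,q_k'$ in it, each point between $q_k$ and $q_k'$ can be moved along $e_i$, within the old box, to a point indifferent to $q_k$. This gives an indifference path from $q_k$ to some $q_k'+se_i$. The PEU is constant on the path, and both functions increase along $e_i$.

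Changing later marginals moves the lottery along the spaces $L_j$ of later dimensions. By (3), this leaves $g_i$ unchanged for all $i\in B_k$. By Lemma 9(c), linked pairs connect $B_k$ at a dense set of lotteries in the box. So by Lemma 7(b), for a dense set of $q_{-k}$, no change in the later marginals alters the ranking on $D_k$. This extends to every $q_{-k}$, since any difference between two rankings yields a strict reversal, which survives perturbation.

Thus (S1) and (S2) hold on $\prod_kD_k$. The induction in Lemma 2 applies to this product and gives a sequential representation on the box. This proves part (i).

*Step 2: Global representation.* Suppose $\succsim$ is regular, and take $O=\Delta^\circ$. Then (S1) holds on $\Delta^\circ$. By Lemmas 9(c) and 1(b), a PEU represents the ranking of each bracket given full-support marginals of the others. By Step 1 and Lemma 1(a), this ranking is locally constant in the later marginals, and hence constant in them. Lemma 2 gives the representation on $\Delta$, and it also gives the converse. Proposition 1 follows from this construction, Lemma 9(b), and the last assertion of Lemma 2.

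*Step 3: Analytic utility.* Suppose $U$ is analytic on $\Delta^\circ$. Then $\nabla_iU$ is a nonnegative multiple of $g_i$, and it is nonzero on a dense set. If $j$ does not influence $i$ on some ball, then on that ball
$$\partial_hU=0\quad(h\in L_i\cap L_j),\qquad\nabla_iU(p)\wedge\nabla_iU(p+d)=0\quad(d\in L_j).$$
By analyticity these identities hold whenever $p,p+d\in\Delta^\circ$. Continuity of $g_i$, the inequality $g_i\cdot e_i>0$, and (3) show that $j$ does not influence $i$ on $\Delta^\circ$. So $\succsim$ is regular. ∎

### A.5 Proofs in Section 5

In Theorems 2 and 4, the "if" direction follows from Lemma 2.

*Proof of Theorem 2.* The only $\{1,2\}$-slice is $\Delta^\circ$. If the dimensions are linked, Lemmas 6 and 1(b) give (1). Otherwise, say, 2 does not influence 1. By (3), utility depends only on the marginals and $g_1$ is constant. Lemma 2 with brackets $(\{1\},\{2\})$ gives (2). ∎

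Theorem 3 is the case $A=I$ of the next lemma, combined with Lemma 1(b).

**Lemma 10.** *Let $S$ be an $A$-slice with $|A|\ge2$, and let $G$ be a tree on $A$. Let $E$ be the open set of points of $S$ at which every edge of $G$ is linked. If $E$ is nonempty, then $E$ is dense in $S$ and $S$ is linear.*

*Proof.* Density implies linearity, by Lemmas 6, 1(c), and 8. We prove density by induction on $|A|$. If $|A|=2$, then $E=S$.

Let $|A|\ge3$ and $p\in E$. Let $k$ be a leaf of $G$ with neighbor $j$, and put $B=A\setminus\{k\}$. By Lemmas 6 and 8, an $A$-affine polynomial $M$ represents $\succsim$ on a ball around $p$ contained in $E$. Let $R$ be the union of the $B$-slices that meet this ball. It is open and convex.

By induction, each of these $B$-slices is linear, and so is represented by $M$. Also by induction, the edges of $G$ within $B$ are linked on a dense open subset of $R$. In particular, $\nabla_iM$ is a positive multiple of $g_i$ on $R$ for every $i\in B$.

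*Step 1: $E$ is dense in $R$.* Let $F$ be the set of points of $R$ whose $\{i,k\}$-slice is linear for some $i\in B$. It is closed in $R$ and contains the ball. By Lemma 8, $A$ is linear at every interior point of $F$. If $F=R$, then Lemmas 1(a) and 7(a) give the claim. Suppose $F\neq R$, and let $O$ be any stable ball in $R\setminus F$.

On $O$, the set $B$ lies in one class, by Lemma 7(a) applied in $B$-slices. The dimension $k$ is in a different class, since otherwise Lemmas 9(c) and 6 would give a point of $F$ in $O$. Apply Lemma 7(a) to the edge $\{j,k\}$ near $p$. Because $\nabla_jM$ determines $g_j$ throughout $R$, it shows that $k$ influences $j$ on $O$. By Lemma 9(b), no member of $B$ influences $k$ on $O$.

Consequently $g_k$ equals a constant vector $\ell$ on $O$, and $\ell\perp L_j\cap L_k$. The influence of $k$ on $j$ must be of the second kind, so
$$\nabla_jM\wedge\partial_d\nabla_jM\not\equiv0\quad\text{for some }d\in L_k.\tag{5}$$

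Let $H=\{h\in L_k:\ell\cdot h=0\}$. Take a small $h\in H$ and put $Z=\partial_hM=M(\cdot+h)-M$. This $A$-affine polynomial is constant along $L_k$. By Lemma 9(a), $\nabla_iZ$ is a multiple of $\nabla_iM$ on a smaller ball, for every $i\in B$.

Restrict to a nonempty open subset of that ball on which the edges within $B$ are linked and the polynomial in (5) does not vanish. By Lemma 7(b), $Z=\lambda M+\kappa$ on each $B$-slice that meets this subset. Along $d$, the vector $\nabla_jZ$ is constant while $\nabla_jM$ changes direction. So $\nabla_jZ=0$, and hence $\lambda=0$. Thus $Z$ is constant along $L_B$ on an open set. It is also constant along $L_k$, so it is a constant polynomial.

The subspace $\{h\in L_k:\partial_hM\text{ is constant}\}$ therefore contains the hyperplane $H$. By (5) it is not all of $L_k$, so it equals $H$. Hence $H$ and $\ell$ do not depend on $O$. Stable balls cover a dense subset of $R\setminus F$, so $g_k=\ell$ on the closure of $R\setminus F$ in $R$.

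Let $\Omega$ be the component of the interior of $F$ that contains $p$. Since $R$ is connected, $\Omega$ has a boundary point $q\in R$. This point lies in the closure of $R\setminus F$. By Lemma 1(a), $M$ represents $\succsim$ near every point of $\Omega$. By continuity, $\nabla_kM(q)$ is a multiple of $g_k(q)=\ell$.

For $h\in H$, the constant $\partial_hM$ is therefore zero. So $g_k=\ell$ near $p$, and by (3), $j$ does not influence $k$ near $p$. This contradicts Lemma 7(a), and Step 1 is proved.

*Step 2: $E$ is dense in $S$.* Let $l\ne k$ be another leaf. Membership in $R$ restricts only the marginal on $\{k\}\cup(I\setminus A)$. An $(A\setminus\{l\})$-slice of $S$ is specified by the marginal on $\{l\}\cup(I\setminus A)$. Two such marginals can be coupled conditionally independently given $x_{-A}$. So every $(A\setminus\{l\})$-slice of $S$ meets $R$.

By Step 1, the union of the $(A\setminus\{l\})$-slices that meet $E$ is dense in $S$. Applying Step 1 with the leaf $l$ at each point of $E$ shows that the closure of $E$ contains this union. ∎

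*Proof of Theorem 4.* Suppose first that no pair is linked anywhere. On each $\{i,j\}$-slice, at least one direction of influence is absent. Exchanging $i$ and $j$ preserves the slice and the preference, so both directions are absent. Hence no dimension influences another on $\Delta^\circ$. By Proposition 1, the singletons are brackets and may be listed in any order. By (S2), each marginal is then ranked by an expected utility that does not depend on the other marginals. Anonymity makes the Bernoulli index common, which gives the second representation.

Now suppose some pair is linked somewhere. We show by induction on $|A|$ that if two members of $A$ are linked somewhere in an $A$-slice $S$, then linked pairs connect $A$ on a dense open subset of $S$. This is clear for $|A|=2$.

For $|A|\ge3$, choose $k\in A$ outside the linked pair, and choose $l\in A\setminus\{k\}$. Let $O_k$ be the union of the $(A\setminus\{k\})$-slices of $S$ in which two members of $A\setminus\{k\}$ are linked somewhere. Define $O_l$ in the same way. The set $O_k$ is open and nonempty, and by anonymity so is $O_l$. They intersect, by the coupling used in Lemma 10.

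By induction, at some point of the intersection the linked pairs connect both $A\setminus\{k\}$ and $A\setminus\{l\}$. These sets overlap, so the linked pairs connect $A$. Lemma 10 completes the induction. Taking $A=I$ and applying Theorem 3 gives a PEU representation. ∎

*Proof of Proposition 2.* Any three lotteries are supported on a common grid, so the "if" directions follow from the finite case.

For the converses, each theorem asserts one of finitely many forms, and a form that holds on a grid holds on its subgrids. Any two grids lie in a third, so one form holds on every grid. In Theorem 3, the links are witnessed by finitely many strict preferences. These survive when all the lotteries involved are mixed with a small amount of the uniform lottery on a larger grid, so the hypothesis passes to every larger grid.

Thus (S1) and (S2) hold on all grids for one ordered partition. Normalize the PEU in (S2) to equal 0 at $\underline x_{B_k}$ and 1 at $\overline x_{B_k}$. By Lemma 1(a), these polynomials are consistent across grids, and so are their coefficients in the coordinates $p_T(y)$. Collecting monomials with the same labels defines a PEU on $\Delta(X_{B_k})$. Every lottery is indifferent to a unique mixture of $\delta_{\underline x}$ and $\delta_{\overline x}$, which defines a utility function. The induction in Lemma 2 now gives the representation. ∎

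## References

Chew, S. H., L. G. Epstein, and U. Segal (1991). Mixture symmetry and quadratic utility. *Econometrica* 59, 139–163.

Debreu, G. (1954). Representation of a preference ordering by a numerical function. In *Decision Processes*, 159–165. Wiley.

Diamond, P. A. (1967). Cardinal welfare, individualistic ethics, and interpersonal comparison of utility: Comment. *Journal of Political Economy* 75, 765–766.

Dillenberger, D., and J. Lu (2026). Pure risk. arXiv:2608.29506.

Epstein, L. G., and U. Segal (1992). Quadratic social welfare functions. *Journal of Political Economy* 100, 691–712.

Fishburn, P. C. (1976). Axioms for expected utility in $n$-person games. *International Journal of Game Theory* 5, 137–149.

Fishburn, P. C., and F. S. Roberts (1978). Mixture axioms in linear and multilinear utility theories. *Theory and Decision* 9, 161–171.

Fudenberg, D., and D. K. Levine (2012). Fairness, risk preferences and independence: Impossibility theorems. *Journal of Economic Behavior and Organization* 81, 606–612.

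Gorman, W. M. (1968). The structure of utility functions. *Review of Economic Studies* 35, 367–390.

Grant, S., A. Kajii, B. Polak, and Z. Safra (2010). Generalized utilitarianism and Harsanyi's impartial observer theorem. *Econometrica* 78, 1939–1971.

Herstein, I. N., and J. Milnor (1953). An axiomatic approach to measurable utility. *Econometrica* 21, 291–297.

Karni, E., and Z. Safra (2000). An extension of a theorem of von Neumann and Morgenstern with an application to social choice theory. *Journal of Mathematical Economics* 34, 315–327.

Ke, S., and M. Zhang (2026). Decision making under multidimensional risk. arXiv:2608.05043.

Kreps, D. M., and E. L. Porteus (1978). Temporal resolution of uncertainty and dynamic choice theory. *Econometrica* 46, 185–200.

Prenowitz, W. (1935). The characterization of plane collineations in terms of homologous families of lines. *Transactions of the American Mathematical Society* 38, 564–599.

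Saito, K. (2013). Social preferences under risk: Equality of opportunity versus equality of outcome. *American Economic Review* 103, 3084–3101.

Shiffman, B. (1995). Synthetic projective geometry and Poincaré's theorem on automorphisms of the ball. *L'Enseignement Mathématique* 41, 201–215.

Zhang, M. (2021). A theory of choice bracketing under risk. arXiv:2102.07286.
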